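\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\prism}{\mathbbl{\Delta}}
\newcommand{\hprism}{\widehat{\prism}}
\newcommand{\bprism}{\overline{\prism}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
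\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\BBdR}{\mathbb{B}_{\mathrm{dR}}^+}
\newcommand{\BdR}{\mathrm{B}_{\mathrm{dR}}^+}
\newcommand{\dR}{\widehat{\mathrm{dR}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Tot}{\on{Tot}}
\newcommand{\gr}{\on{gr}}
\newcommand{\Ginf}{R\Gamma_{\mathrm{inf}}}
\newcommand{\Xp}{X_{\text{pro\'et}}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\bs}{\blacksquare}
\newcommand{\ul}{\underline}

\title{Descent in the base and $\mathrm{B}_{\mathrm{dR}}^+$-cohomology of analytic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's theorem, which attaches an infinitesimal and a prismatic $\BdR$-cohomology to every analytic ring over a perfectoid ring and recovers both from Hochschild homology. One descent formula constructs the derived de Rham complex of an analytic ring and also compares the two theories with those of Guo. No theory of filtered or nonconnective analytic rings is needed.
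\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of \cite{Wu}, which constructs two $\BdR$-cohomology theories for analytic rings over a perfectoid ring. For smooth rigid spaces the two theories go back to \cite[\S13]{BMS1} and \cite{Sch}, and Guo described them by means of an infinitesimal site \cite{GuoC} and a prismatic site \cite{GuoP}. Wu reads both off from Hochschild homology, in analogy with \cite{BMS2}.

Both theories are built from the Hodge completed derived de Rham complex of a map $\cA\to\cB$ of analytic rings, and the main difficulty is to define this complex. One wants to take the de Rham complex of the underlying condensed rings and apply $\cB$-completion to each term. But the differential is not $\cB$-linear, so it is not clear that it survives. Wu deals with this by developing a theory of filtered and graded nonconnective analytic rings, on which the filtered circle of \cite{Rak} can coact. Ben-Bassat, Hekking and Kelly \cite[Theorem D]{BHK} obtain an analytic HKR filtration in greater generality, again through coactions on nonconnective analytic rings.

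We change the base instead. Let $\cB^n=\cB^{\otimes_{\cA}(n+1)}$. The de Rham differential of $\cB$ over $\cB^n$ is $\cB^n$-linear, and on the terms of this complex $\cB^n$-completion is the same as $\cB$-completion. So over $\cB^n$ the difficulty is absent. To return to $\cA$ we use that descent in the base needs no covering hypothesis: for any maps $\cA\to\cP\to\cB$,
\begin{equation}\label{eq:main}
\dR^{\geq\bullet}_{\cB/\cA}\cong \lim_{[n]\in\Delta}\dR^{\geq\bullet}_{\cB/\cP^n},
\qquad \cP^n=\cP^{\otimes_{\cA}(n+1)}.
\end{equation}
For $\cP=\cB$ this is our construction. When $\cB$ is a smooth affinoid and $\cP$ is a polydisc containing it, the right side is the \v{C}ech--Alexander complex of Guo's infinitesimal site. Dividing its $i$-th filtration step by $\xi^i$ gives that of his prismatic site. These comparisons therefore do not need the idempotence of $\BdR$ over $\mathrm{A}_{\mathrm{inf}}[p^{-1}]$, the analytic derived de Rham complex of \cite{GL}, or Guo's Simpson functor, all of which enter in \cite{Wu}.

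Here is the theorem, which is \cite[Theorem 1.1]{Wu}. Let $(K,K^+)$ be a perfectoid pair over $(\Q_p,\Z_p)$ and put $\cK=(K,K^+)_{\bs}$. Let $\BB=\BBdR(K)$ be the condensed de Rham period ring, and let $\xi$ generate the kernel of $W(K^{+,\flat})\to K^+$.

\begin{theorem}\label{thm:A}
To every analytic animated ring $\cR$ over $\cK$ one can functorially attach solid commutative $\BB$-algebras $\Ginf(\cR/\BB)$ and $\hprism_{\cR/\BB}$ such that:
\begin{enumerate}
\item $\Ginf(\cR/\BB)\otimes_{\BB}K\cong\dR_{\cR/\cK}$.
\item $\bprism_{\cR/\BB}:=\hprism_{\cR/\BB}\otimes_{\BB}K$ has an exhaustive increasing filtration $F^i_{\mathrm{HT}}$ with
\[
\gr^i_{\mathrm{HT}}\bprism_{\cR/\BB}\cong\Sigma^{-2i}\Sym^i_{\cR}(\Sigma\LL_{\cR/\cK}).
\]
\item $\Ginf(\cR/\BB)$ has a natural complete filtration $\Ginf(\cR/\BB)^{\geq i}$ whose $i$-th graded piece is $F^i_{\mathrm{HT}}\bprism_{\cR/\BB}$.
\item There is a natural map $\Ginf(\cR/\BB)\to\hprism_{\cR/\BB}$, and inverting $\xi$ makes it an equivalence.
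\item Suppose that $K$ is a field and $\cR=(R,R^+)_{\bs}$, with $X=\on{Spa}(R,R^+)$ a smooth affinoid over $(K,K^+)$. Evaluated at the point, $\Ginf(\cR/\BB)$ is the filtered crystalline cohomology of \cite{GuoC}, hence that of \cite[\S13]{BMS1} whenever the latter is defined. Likewise $\hprism_{\cR/\BB}$ is the prismatic cohomology of \cite{GuoP}, and it is $R\Gamma(\Xp,\BBdR)$.
\end{enumerate}
\end{theorem}

The relation with Hochschild homology is \cite[Theorems 1.2 and 1.3]{Wu}. We obtain it with the filtrations split.

\begin{theorem}\label{thm:B}
Put $\cA=(\Q_p,\Z_p)_{\bs}$. There are natural equivalences
\begin{gather*}
\HH(\cR/\cA)\cong\bigoplus_{i\geq0}\Sigma^{2i}F^i_{\mathrm{HT}}\bprism_{\cR/\BB},\\
\HH(\cR/\cA)^{h\Sone}\cong\prod_{i\in\Z}\Sigma^{2i}\Ginf(\cR/\BB)^{\geq i},
\qquad
\HH(\cR/\cA)^{t\Sone}\cong\prod_{i\in\Z}\Sigma^{2i}\Ginf(\cR/\BB),
\end{gather*}
and the canonical map between the last two is the product of the filtration maps. The terms with $i\geq n$ define complete filtrations with the displayed graded pieces. As graded algebras,
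\[
\gr^{\bullet}\HH(\cK/\cA)^{h\Sone}\cong\BB[\tilde u,v]/(\tilde uv-\xi),
\qquad
\gr^{\bullet}\HH(\cR/\cA)^{h\Sone}[\tilde u^{-1}]\cong\hprism_{\cR/\BB}[\tilde u^{\pm1}],
\]
where $\tilde u$ has weight $1$ and degree $2$. Inverting $\tilde u$ induces on $\gr^0$ the map of Theorem~\ref{thm:A}(4).
\end{theorem}

The same proof gives the Breuil--Kisin versions \cite[Theorems 1.4 and 1.5]{Wu}; see Section~\ref{sec:BK}. We work over $\Q$, which is all that these theorems require. The HKR filtrations of \cite{Wu} and \cite{BHK} also exist integrally, and we do not reprove that.

The ingredients have the following sources. For ordinary rings, the descent statement behind \eqref{eq:main} is Bhatt's \cite[Corollary 2.7]{Bha}, and we use his argument; see also \cite[Theorem 6.1]{Ant}. Our contribution is to use it to carry the differential through analytic completion. For ordinary rings the product formula for the Tate construction is due to Bals \cite{Bal}, whose connectivity argument we follow. The definitions of the two theories and the formalism of Section~\ref{sec:BMS} are Wu's, modelled on \cite[\S11]{BMS2}. The description of $\BdR$ by derived de Rham cohomology is due to Beilinson, Bhatt and Guo--Li (see \cite{GL}), and \cite{Wu} credits Scholze for the solid cotangent complex computation behind it.

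\subsection*{Conventions}
We use light condensed mathematics as in \cite{RCnotes}. Countable products are exact, and evaluation at the point $M\mapsto M(*)$ is $t$-exact and preserves limits and colimits. Analytic rings are animated $\Q$-algebras. The underlying condensed ring of $\cA$ is written $A$, and $L_{\cA}\colon D(A)\to D(\cA)$ is the completion functor. Degrees are homological, and \emph{static} means concentrated in degree $0$. We use three standard facts.

\begin{itemize}
\item[(F1)] \cite[\S4.1]{RCnotes}. The subcategory $D(\cA)\subset D(A)$ is closed under limits and colimits, and restriction of scalars preserves complete modules. The functor $L_{\cA}$ is symmetric monoidal and preserves connective objects. To form a colimit of analytic rings, one takes the colimit of the underlying rings, calls a module complete if it is complete over every term, and completes the ring.
\item[(F2)] \cite[\S3.4]{RCdR}. The cotangent complex $\LL_{\cB/\cA}=L_{\cB}\LL_{B/A}$ satisfies base change and transitivity in analytic rings. In particular it vanishes if $\cB\otimes_{\cA}\cB\cong\cB$.
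\item[(F3)] \cite[Appendix A]{Bos}. For $\Q_p$-Banach spaces $V$ and $V'$, the derived solid tensor product of $\ul{V}$ and $\ul{V'}$ over $\Q_p$ is $\ul{V\widehat{\otimes}V'}$. Also, an exact complex of $\Q_p$-Banach spaces is continuously split, so it stays exact under $V\mapsto\ul{V}$ and under completed tensor products.
\end{itemize}

\section{Hodge completed derived de Rham complex by descent}

We first recall the algebraic theory \cite[\S\S3.2, 5]{Rak}. A \emph{graded mixed object} $M=(M^i)_{i\in\Z}$ is a graded module over the bialgebra $\Q[\epsilon]/\epsilon^2$, where $\epsilon$ has weight $1$ and degree $1$. Its homotopy fixed points $M^h$ form a graded module over $\Q^h=\Q[v]$, where $v$ has weight $-1$ and degree $-2$, and
\begin{equation}\label{eq:koszul}
M^h/v\cong M,\qquad M^h\cong\lim_m M^h/v^m.
\end{equation}
Equivalently, the objects $|M|^{\geq i}=\Sigma^{-2i}(M^h)^i$, with transition maps $v$, form a complete filtered object with graded pieces $\Sigma^{-2i}M^i$. These constructions are lax symmetric monoidal and preserve limits.

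For a map $A\to B$ of animated $\Q$-algebras, the derived de Rham algebra $\DR(B/A)$ is a commutative algebra in graded mixed $A$-modules. Its weight $i$ part is $\Sym^i_B(\Sigma\LL_{B/A})$, and $\epsilon$ is the de Rham differential. Sheafification gives the same for condensed animated rings. Since we work over $\Q$, the functor $L_{\cB}$ commutes with symmetric powers. So the $\cB$-completion of the underlying graded algebra of $\DR(B/A)$ is $\Sym^{\bullet}_{\cB}(\Sigma\LL_{\cB/\cA})$.

\begin{lemma}\label{lem:descent}
Let $\cA\to\cP\to\cB$ be maps of analytic rings, and let $\cP^{\bullet}$ be the \v{C}ech nerve of $\cA\to\cP$. For every $i\geq 0$ the natural map
\[
\Sym^i_{\cB}(\Sigma\LL_{\cB/\cA})\longrightarrow\Tot\Sym^i_{\cB}(\Sigma\LL_{\cB/\cP^{\bullet}})
\]
is an equivalence.
\end{lemma}

\begin{proof}
Put $C^n=\LL_{\cP^n/\cA}\otimes_{\cP^n}\cB$. By (F2), the $n+1$ coprojections identify $C^n$ with $(C^0)^{\oplus(n+1)}$. Thus $C^{\bullet}$ is the \v{C}ech nerve of $0\to C^0$ in $D(\cB)$. This map has a retraction, so the coaugmented cosimplicial object $0\to C^{\bullet}$ is split. Hence $\Tot\Phi(C^{\bullet})=\Phi(0)$ for every functor $\Phi$, additive or not.

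The cofiber sequence $\LL_{\cB/\cA}\to\LL_{\cB/\cP^{\bullet}}\to\Sigma C^{\bullet}$ gives a finite filtration of the cosimplicial object $\Sym^i_{\cB}(\Sigma\LL_{\cB/\cP^{\bullet}})$ with graded pieces
\[
\Sym^{i-a}_{\cB}(\Sigma\LL_{\cB/\cA})\otimes_{\cB}\Sym^a_{\cB}(\Sigma^2C^{\bullet}),\qquad 0\leq a\leq i.
\]
The bottom piece, $a=0$, is the constant source of our map. Every other piece is $\Phi(C^{\bullet})$ for a functor with $\Phi(0)=0$, so its totalization vanishes.
\end{proof}

\begin{theorem}\label{thm:DR}
There is a functor $(\cA\to\cB)\mapsto\DR(\cB/\cA)$ to condensed graded mixed commutative algebras, with a natural map $\DR(B/A)\to\DR(\cB/\cA)$ which is the $\cB$-completion on underlying graded $B$-algebras. Any two such functors are naturally equivalent.
\end{theorem}

\begin{proof}
Let $\cB^{\bullet}$ be the \v{C}ech nerve of $\cA\to\cB$, with underlying rings $B^{\bullet}$. The multiplication $\cB^n\to\cB$ has a section, so a $B$-module is $\cB$-complete if and only if it is $\cB^n$-complete. As $L_{\cB^n}$ is symmetric monoidal, it takes $B$-modules to $B$-modules, and is left adjoint there to the inclusion of the complete ones. Therefore
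\begin{equation}\label{eq:same}
L_{\cB^n}M\cong L_{\cB}M\qquad\text{for every $B$-module $M$.}
\end{equation}

The mixed structure on $\DR(B/B^n)$ is $B^n$-linear, so $L_{\cB^n}\DR(B/B^n)$ is again a graded mixed algebra. It is initial among the $\cB^n$-complete ones under $\DR(B/B^n)$. Since restriction of scalars preserves completeness, this makes it functorial in $[n]$ and in $\cA\to\cB$. Define
\[
\DR(\cB/\cA):=\Tot L_{\cB^{\bullet}}\DR(B/B^{\bullet}).
\]
It receives a natural map from $\DR(B/A)$. By \eqref{eq:same} its weight $i$ part is $\Tot\Sym^i_{\cB}(\Sigma\LL_{\cB/\cB^{\bullet}})$, so Lemma~\ref{lem:descent} says that this map is the $\cB$-completion.

Let $G$ be any functor as in the statement. By \eqref{eq:same}, the given map $\DR(B/B^n)\to G(\cB/\cB^n)$ extends to an equivalence $L_{\cB^n}\DR(B/B^n)\cong G(\cB/\cB^n)$ of graded mixed algebras. By Lemma~\ref{lem:descent}, the map $G(\cB/\cA)\to\Tot G(\cB/\cB^{\bullet})$ is an equivalence in each weight. Together these identify $G$ with $\DR$.
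\end{proof}

\begin{definition}
The Hodge completed derived de Rham complex of $\cA\to\cB$ is the filtered algebra $\dR^{\geq\bullet}_{\cB/\cA}=|\DR(\cB/\cA)|^{\geq\bullet}$ in $D(\cA)$. Its steps with $i\leq0$ all agree, and are written $\dR_{\cB/\cA}$.
\end{definition}

The graded mixed algebra $L\Omega^{+,\bullet}_{\cB/\cA}$ of \cite{Wu} is by its definition a functor as in Theorem~\ref{thm:DR}. So by uniqueness, $\dR$ has the same meaning here as there.

\begin{corollary}\label{cor:descent}
Formula \eqref{eq:main} holds for all $\cA\to\cP\to\cB$. If $\LL_{\cP/\cA}=0$, then $\dR^{\geq\bullet}_{\cB/\cA}\cong\dR^{\geq\bullet}_{\cB/\cP}$.
\end{corollary}

\begin{proof}
Both can be checked on each weight of $\DR$. There they are Lemma~\ref{lem:descent} and transitivity.
\end{proof}

\section{Hochschild homology of analytic animated rings}

Over $\Q$, complexes with $\Sone$-action and ungraded mixed complexes form equivalent symmetric monoidal categories, and the HKR theorem is a natural equivalence
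\begin{equation}\label{eq:HKR}
\HH(B/A)\cong\bigoplus_{i\geq0}\DR(B/A)^i
\end{equation}
of commutative $A$-algebras with $\Sone$-action, compatible with the maps from $B$. See \cite{TV}, or \cite[Corollary 2.3 and Proposition 2.7]{Bal} for the smooth case, which extends by sifted colimits. We sheafify \eqref{eq:HKR} to condensed rings. For analytic rings, $\HH(\cB/\cA)$ is the underlying ring of the colimit $\Sone\otimes\cB=\cB\otimes_{\cB\otimes_{\cA}\cB}\cB$ in analytic $\cA$-algebras.

\begin{theorem}\label{thm:HH}
Let $\cA\to\cB$ be a map of analytic rings, and put $F^i=\dR^{\geq i}_{\cB/\cA}$.
\begin{enumerate}
\item $\HH(\cB/\cA)\cong\bigoplus_{i}\DR(\cB/\cA)^i$, naturally and as algebras with $\Sone$-action.
\item $\HH(\cB/\cA)^{h\Sone}\cong\prod_{i\in\Z}\Sigma^{2i}F^i$. The filtration by the products over $i\geq n$ is multiplicative, with associated graded algebra $\DR(\cB/\cA)^h$.
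\item $\HH(\cB/\cA)^{t\Sone}\cong\prod_{i\in\Z}\Sigma^{2i}F^0$, and the canonical map from the fixed points is the product of the maps $F^i\to F^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $S(\cB/\cA)$ for the direct sum. Its $i$-th term is $i$-connective, so it is also the product. Hence $S(\cB/\cA)\cong\Tot S(\cB/\cB^{\bullet})$ by Lemma~\ref{lem:descent}. By \eqref{eq:HKR} we have natural equivariant algebra maps
\[
\HH(\cB/\cA)\longleftarrow\HH(B/A)\longrightarrow S(\cB/\cA).
\]
If we forget the action, both are the $\cB$-completion. For the right map this is Theorem~\ref{thm:DR}. For the left map it is (F1), because $\Sone$ is connected. Hence also $\HH(\cB/\cA)\cong\Tot\HH(\cB/\cB^{\bullet})$. Finally, \eqref{eq:same} identifies both $\HH(\cB/\cB^n)$ and $S(\cB/\cB^n)$ with $L_{\cB^n}\HH(B/B^n)$, equivariantly and functorially in $[n]$. Now totalize.

(2) Put $N=\DR(\cB/\cA)^h$, so that $N^i=\Sigma^{2i}F^i$. As $\gr^jF$ is $(-j)$-connective, $(N/v^m)^i=\Sigma^{2i}F^i/F^{i+m}$ is $(i-m+1)$-connective. It vanishes for $i\leq-m$. So for fixed $m$ the sum and the product over $i$ agree. The functor $M\mapsto M^{h\Sone}/v^m$ is a finite extension of shifts of the forgetful functor, so it commutes with sums. By (1),
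\[
\HH(\cB/\cA)^{h\Sone}\cong\lim_m\bigoplus_i(N/v^m)^i\cong\lim_m\prod_i(N/v^m)^i\cong\prod_iN^i.
\]
The filtration is the limit of the filtered algebras $n\mapsto\bigoplus_{i\geq n}(N/v^m)^i$, so it is multiplicative with associated graded $N$.

(3) The Tate construction is obtained from the fixed points by inverting $v$, so it is $\on{colim}_m\prod_i\Sigma^{2i}F^{i-m}$. The map from the $m$-th term to $\prod_i\Sigma^{2i}F^0$ has cofiber $\prod_{i>m}\Sigma^{2i}F^0/F^{i-m}$. This is $(2m+2)$-connective, so it vanishes in the colimit.
\end{proof}

\begin{remark}
In (2) and (3), the map from the colimit of the filtration to the whole product has cofiber $\prod_{i<0}\Sigma^{2i}F^0/\bigoplus_{i<0}\Sigma^{2i}F^0$. So the filtrations are exhaustive when $F^0$ is homologically bounded above, as it is in Theorem~\ref{thm:A}(5). The same condition governs exhaustiveness for ordinary rings \cite[Theorem 1.3]{Bal}. The product formulas need no hypothesis.
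\end{remark}

\section{The Bhatt--Morrow--Scholze formalism}\label{sec:BMS}

In this section $\cA\to\cK$ is any map of analytic rings with the following property.
\begin{itemize}
\item[$(\star)$] The filtered algebra $\dR^{\geq\bullet}_{\cK/\cA}$ is a static ring $\BB$ with its $\xi$-adic filtration, for an element $\xi\in\BB(*)$ which is a nonzerodivisor on $\BB$.
\end{itemize}
Then $K=\BB/\xi$. So $-\otimes_{\BB}K$ is the cofiber of $\xi$, whether or not the tensor product is completed.

\begin{definition}\label{def:theories}
For an analytic ring $\cR$ over $\cK$, put $F^i=\dR^{\geq i}_{\cR/\cA}$ and define
\[
\Ginf(\cR/\BB)^{\geq i}:=F^i,\qquad \Ginf(\cR/\BB):=F^0,\qquad
\hprism_{\cR/\BB}:=\on{colim}\bigl(F^0\xrightarrow{\xi}F^1\xrightarrow{\xi}F^2\to\cdots\bigr).
\]
\end{definition}

\begin{proposition}\label{prop:formal}
Under $(\star)$, these objects of $D(\cA)$ satisfy Theorem~\ref{thm:A}(1)--(4) and the conclusions of Theorem~\ref{thm:B}. Moreover, there are cofiber sequences
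\begin{equation}\label{eq:cofiber}
F^{i-1}\xrightarrow{\ \xi\ }F^i\longrightarrow\dR^{\geq i}_{\cR/\cK}.
\end{equation}
\end{proposition}

\begin{proof}
Write $N_{\cR/\cA}=\DR(\cR/\cA)^h$, or $N$ for short. By $(\star)$ we have $N_{\cK/\cA}=\BB[\tilde u,v]/(\tilde uv-\xi)$, where $\tilde u$ is the element $\xi\in\dR^{\geq1}_{\cK/\cA}$ placed in weight $1$ and degree $2$. Its quotient by $\tilde u$ is $K[v]=N_{\cK/\cK}$. Functoriality thus gives a map
\[
N/\tilde u=N\otimes_{N_{\cK/\cA}}N_{\cK/\cK}\longrightarrow N_{\cR/\cK}.
\]
By \eqref{eq:koszul} both sides are $v$-complete, and modulo $v$ the map is
\[
\Sym^{\bullet}_{\cR}(\Sigma\LL_{\cR/\cA})\otimes_{\Sym^{\bullet}_{\cK}(\Sigma\LL_{\cK/\cA})}K\longrightarrow\Sym^{\bullet}_{\cR}(\Sigma\LL_{\cR/\cK}).
\]
This is an equivalence, since $\Sym^{\bullet}_{\cR}$ turns the transitivity sequence into a pushout. So $N/\tilde u\cong N_{\cR/\cK}$. In weight $i$ this is \eqref{eq:cofiber}, and the case $i=0$ is (1).

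By definition, $\hprism_{\cR/\BB}$ is the weight $0$ part of $N[\tilde u^{-1}]$. Hence it is a $\BB$-algebra, and $N[\tilde u^{-1}]=\hprism_{\cR/\BB}[\tilde u^{\pm1}]$. The weight $0$ part of $N\to N[\tilde u^{-1}]$ is the comparison map. Inverting $\xi$ makes it an equivalence, because $\tilde u$ divides $\xi$. This is (4).

In $N[\tilde u^{-1}]$ the elements $\xi$ and $v$ differ by a unit. So $\bprism_{\cR/\BB}$ is the weight $0$ part of $(N/v)[\tilde u^{-1}]$, that is,
\[
\bprism_{\cR/\BB}=\on{colim}\bigl(\gr^0F\xrightarrow{\xi}\gr^1F\xrightarrow{\xi}\cdots\bigr).
\]
Put $F^i_{\mathrm{HT}}=\gr^iF$, so that (3) holds. The associated graded of \eqref{eq:cofiber} gives $\gr^i_{\mathrm{HT}}=\gr^i\dR_{\cR/\cK}$, which is (2). The remaining assertions of Theorem~\ref{thm:B} are Theorem~\ref{thm:HH}.
\end{proof}

\section{$\BBdR$-cohomology over perfectoid rings}\label{sec:BdR}

To verify $(\star)$ we need two lemmas on Banach algebras. Here roman letters denote Banach algebras, and their condensed versions are underlined. We write $(P,\Z_p)_{\bs}$ for $\ul{P}$ with the analytic structure in which all solid modules are complete. An ideal is called \emph{regular} if it is generated by a regular sequence Zariski locally near its zero set.

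\begin{lemma}\label{lem:regular}
Let $P\to B$ be a surjection of $\Q_p$-Banach algebras with regular kernel $J$, and let $\cP\to\cB$ be any map of analytic rings with underlying map $\ul{P}\to\ul{B}$. Then $\LL_{\cB/\cP}=\Sigma\,\ul{B}\otimes_BJ/J^2$, and the unit map induces an equivalence
\[
\lim_r\ul{P}/J^r\ul{P}\cong\dR_{\cB/\cP}
\]
which matches the $J$-adic filtration with the Hodge filtration.
\end{lemma}

\begin{proof}
The $P$-module $B$ is perfect, so it has a resolution by finite free modules. By (F3) this stays exact after condensing. Thus $\ul{B}=\ul{P}\otimes^L_PB$, with $P$ and $B$ regarded as discrete rings on the right. It follows that $\DR(\ul{B}/\ul{P})=\ul{P}\otimes^L_P\DR(B/P)$.

For the discrete rings, $\LL_{B/P}=\Sigma J/J^2$ and the unit map gives $P/J^r\cong\dR_{B/P}/\dR^{\geq r}_{B/P}$. This is Illusie's computation; see \cite[Example 4.5]{Bha}. So the weight $i$ part of $\DR(\ul{B}/\ul{P})$ is $\Sigma^{2i}\ul{B}\otimes_BJ^i/J^{i+1}$. This is a shifted finite projective $\ul{B}$-module, so it is already $\cB$-complete, and $\DR(\cB/\cP)=\DR(\ul{B}/\ul{P})$. Hence $\dR_{\cB/\cP}/\dR^{\geq r}_{\cB/\cP}=\ul{P}\otimes^L_PP/J^r$. Its graded pieces are static, so it equals $\ul{P}/J^r\ul{P}$. Now take the limit over $r$.
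\end{proof}

\begin{lemma}\label{lem:etale}
With the analytic structures $(-,\Z_p)_{\bs}$, the cotangent complex vanishes for
\begin{enumerate}
\item $\Q_p\to W(k)[p^{-1}]$, where $k$ is any perfect $\mathbb{F}_p$-algebra and $W(k)$ has the $p$-adic topology;
\item $\Q_p[T]\to\Q_p\langle T\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be the cone of the map from $W(k)$ to its ordinary Hochschild complex over $\Z_p$. Its terms are $p$-torsion free. Since $\LL_{k/\mathbb{F}_p}=0$, we have $\HH(k/\mathbb{F}_p)=k$, so $C/p$ is exact. Hence the termwise completion $\lim_nC/p^n$ is exact, and inverting $p$ gives an exact complex of Banach spaces. By (F3) its condensation is exact, and computes the cone of the map from $\ul{W(k)[p^{-1}]}$ to its solid Hochschild homology over $\Q_p$. By Theorem~\ref{thm:HH}(1), the shifted cotangent complex is a summand of that cone.

(2) By (F3), the solid tensor square of $\Q_p\langle T\rangle$ over $\Q_p[T]$ is the cofiber of $T-T'$ on $\ul{\Q_p\langle T,T'\rangle}$, which is $\ul{\Q_p\langle T\rangle}$. Apply (F2).
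\end{proof}

Let $(K,K^+)$ be perfectoid, and let $W$ be the Banach algebra $W(K^{+,\flat})[p^{-1}]$ with the $p$-adic topology. Then $\xi$ is a nonzerodivisor, $W/\xi=K$, and $\BBdR(K)=\lim_r\ul{W}/\xi^r$. The weak topology on $W(K^{+,\flat})$, used in \cite{Wu}, gives the same limit. Indeed, the two condensed versions of $W(K^{+,\flat})$ are the derived completions of the discrete ring at $p$ and at $(p,\xi)$, so they agree modulo $\xi^r$. Put $\cA=(\Q_p,\Z_p)_{\bs}$ and $\cW=(W,\Z_p)_{\bs}$.

\begin{proposition}\label{prop:BdR}
For every $\cR$ over $\cK$ we have $\dR^{\geq\bullet}_{\cR/\cA}\cong\dR^{\geq\bullet}_{\cR/\cW}$. Moreover $\dR^{\geq\bullet}_{\cK/\cA}$ is $\BBdR(K)$ with its $\xi$-adic filtration, naturally in $(K,K^+)$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:etale}(1) and Corollary~\ref{cor:descent}. The second then follows from Lemma~\ref{lem:regular} for $W\to K$.
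\end{proof}

So $(\star)$ holds, and Proposition~\ref{prop:formal} proves Theorem~\ref{thm:A}(1)--(4) and Theorem~\ref{thm:B}.

\section{Comparison with Guo's crystalline and prismatic cohomology}

In this section and the next, $K$, $X$ and $\cR$ are as in Theorem~\ref{thm:A}(5), and $F^i=\dR^{\geq i}_{\cR/\cA}$. Choose a surjection $K\langle T\rangle\to R$, where $T=(T_1,\dots,T_m)$. Its kernel $I$ is regular, because both rings are regular noetherian rings. Let $\Omega^i_R$ denote the continuous differential forms over $K$.

\begin{lemma}\label{lem:smooth}
We have $\gr^i_{\mathrm{HT}}\bprism_{\cR/\BB}\cong\Sigma^{-i}\ul{\Omega^i_R}$, naturally in $R$. In particular the Hodge--Tate filtration is the Postnikov filtration. Moreover $\hprism_{\cR/\BB}$ is derived $\xi$-complete.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:etale}(2) and base change, the solid cotangent complex of $K\langle T\rangle$ over $K$ is free on the $dT_j$. By (F2), $\LL_{\cR/\cK}$ does not depend on the analytic structure of $K$. So transitivity and Lemma~\ref{lem:regular} identify it with the condensed conormal complex $I/I^2\to\bigoplus_jR\,dT_j$. By smoothness this map is split injective with cokernel $\Omega^1_R$. Hence the natural map $\LL_{\cR/\cK}\to\ul{\Omega^1_R}$ is an equivalence, which gives the first claim.

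It follows that $\dR^{\geq i}_{\cR/\cK}=0$ for $i>m$, so $\hprism_{\cR/\BB}\cong F^m$ by \eqref{eq:cofiber}. This is the limit of the $F^m/F^r$, each of which is a finite extension of $K$-modules. So it is derived $\xi$-complete.
\end{proof}

Put $P^n=W\langle T^{(0)},\dots,T^{(n)}\rangle$. Let $J_n$ be the kernel of $P^n\to R$, and let $D^n=\lim_rP^n/J_n^r$. As $\xi\in J_n$, the ring $D^n$ is also the completion along $R$ of the noetherian ring $\BdR\langle T^{(0)},\dots,T^{(n)}\rangle=\lim_eP^n/\xi^e$. In particular it is $\xi$-torsion free. Guo's two theories are computed by the \v{C}ech--Alexander complexes
\begin{align}
R\Gamma(X/\Sigma_{\mathrm{inf}},\mathcal{J}^i)&\cong\Tot J_{\bullet}^iD^{\bullet},\label{eq:CAinf}\\
R\Gamma_{\prism}(X/\BdR)&\cong\Tot D^{\bullet}[J_{\bullet}/\xi]^{\wedge}_{\xi}.\label{eq:CAprism}
\end{align}
We recall why. In \eqref{eq:CAinf}, the site consists of nilpotent thickenings of open subsets of $X$, locally of finite type over some $\BdR/\xi^e$, and $\mathcal{J}$ is the ideal of the thickening \cite[Theorem 1.2.7]{GuoC}. The coordinates $T_j$ lift to any affinoid thickening. So the formal neighbourhood of $X$ given by $D^0$ covers the final object, and its \v{C}ech nerve is given by $D^{\bullet}$. Tate acyclicity then gives \eqref{eq:CAinf}. In \eqref{eq:CAprism}, the site consists of $\xi$-complete, $\xi$-torsion free $\BdR$-algebras $B$, subject to a finiteness condition, with a map $R\to B/\xi$, and the topology is indiscrete. The terms on the right are the prismatic envelopes of \cite[Definition 2.2.5 and Remark 2.2.7]{GuoP}. The one with $n=0$ covers the final object, and together they form its \v{C}ech nerve \cite[\S\S2.2, 3]{GuoP}.

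Guo takes $K$ algebraically closed in \cite{GuoC}, and assumes $\mu_{p^{\infty}}\subset K$ in \cite{GuoP}. Neither assumption enters the definition of the sites or these two formulas.

\begin{theorem}\label{thm:Guo}
There are canonical multiplicative $\BdR$-linear equivalences
\[
\Ginf(\cR/\BB)^{\geq\bullet}(*)\cong R\Gamma(X/\Sigma_{\mathrm{inf}},\mathcal{J}^{\bullet}),
\qquad
\hprism_{\cR/\BB}(*)\cong R\Gamma_{\prism}(X/\BdR).
\]
\end{theorem}

\begin{proof}
By (F3), the rings $\cP^n=(P^n,\Z_p)_{\bs}$ form the \v{C}ech nerve of $\cW\to\cP^0$, and $\xi$ is a nonzerodivisor on $P^n$ whose quotient is a Tate algebra over $K$. The kernel of $P^n/\xi\to R$ is regular, so $J_n$ is regular. Proposition~\ref{prop:BdR}, formula \eqref{eq:main} and Lemma~\ref{lem:regular} now give
\[
F^i(*)\cong\dR^{\geq i}_{\cR/\cW}(*)\cong\Tot\dR^{\geq i}_{\cR/\cP^{\bullet}}(*)\cong\Tot J_{\bullet}^iD^{\bullet}.
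\]
With \eqref{eq:CAinf} this is the first claim.

Totalization of cosimplicial abelian groups commutes with filtered colimits. So the colimit along $\xi$ is
\[
\hprism_{\cR/\BB}(*)\cong\Tot\bigcup_i\xi^{-i}J_{\bullet}^iD^{\bullet}=\Tot D^{\bullet}[J_{\bullet}/\xi].
\]
Apply derived $\xi$-completion, which commutes with limits. The left side is unchanged, by Lemma~\ref{lem:smooth}. The right side becomes \eqref{eq:CAprism}, as its terms are $\xi$-torsion free.

All identifications are natural in the surjection $P^0\to R$. Such surjections form a nonempty category with binary coproducts, which is weakly contractible. So the result does not depend on the choice.
\end{proof}

For algebraically closed $K$, Guo's crystalline cohomology is that of \cite[\S13]{BMS1} by \cite[Corollary 1.2.11]{GuoC}.

\section{Comparison with pro-\'etale cohomology}

If $\mu_{p^{\infty}}\subset K$, the last assertion of Theorem~\ref{thm:A} already follows from Theorem~\ref{thm:Guo} and Guo's isomorphism $R\Gamma_{\prism}(X/\BdR)\cong R\Gamma(\Xp,\BBdR)$ \cite[Theorem 1.1.2(i)]{GuoP}. To cover every perfectoid field we give a direct proof. The local computation is the usual one; compare \cite[\S8.2]{BMS1}.

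\begin{theorem}
There is a natural equivalence $\hprism_{\cR/\BB}(*)\cong R\Gamma(\Xp,\BBdR)$.
\end{theorem}

\begin{proof}
The affinoid perfectoid objects $U$ form a basis of $\Xp$ on which $\hO$ and $\BBdR$ are acyclic \cite[Proposition 4.8, Lemma 4.10, Theorem 6.5]{Sch}. By functoriality and Proposition~\ref{prop:BdR}, each $U$ gives a map of filtered algebras $F^{\bullet}(*)\to\xi^{\bullet}\BBdR(U)$. In the limit over $U$ we get
\begin{equation}\label{eq:filmap}
F^{\bullet}(*)\longrightarrow R\Gamma(\Xp,\xi^{\bullet}\BBdR).
\end{equation}
The colimit along $\xi$ is a map $\hprism_{\cR/\BB}(*)\to R\Gamma(\Xp,\BBdR)$ of derived $\xi$-complete algebras. It suffices to show that its reduction, the map of $R$-algebras
\[
c\colon\bprism_{\cR/\BB}(*)\longrightarrow R\Gamma(\Xp,\hO),
\]
is an equivalence. Both sides satisfy descent for rational covers, the left by Lemma~\ref{lem:smooth} and Tate acyclicity. So we may assume that $X$ maps to a torus, with coordinates $x_1,\dots,x_d$, by a composite of rational embeddings and finite \'etale maps.

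Let $\delta\colon R\to H^1(\Xp,\hO)$ be the connecting map of
\[
0\longrightarrow\hO\xrightarrow{\ \xi\ }\BBdR/\xi^2\longrightarrow\hO\longrightarrow0.
\]
Since \eqref{eq:filmap} is filtered, $\delta$ factors through the connecting map of $F^0/F^2$. So it lands in the image of $H^1(c)$. We claim that the products $\delta(x_{j_1})\cdots\delta(x_{j_i})$ with $j_1<\dots<j_i$ form an $R$-basis of $H^i(\Xp,\hO)$. Granting this, $H^i(c)\colon\Omega^i_R\to H^i(\Xp,\hO)$ is a surjection between free modules of the same finite rank, hence an isomorphism.

To prove the claim, let $U\to X$ be the cover obtained by adjoining all $p$-power roots of the $x_j$. Its \v{C}ech nerve is affinoid perfectoid, so $R\Gamma(\Xp,\hO)$ is computed by a \v{C}ech complex $C$ of $K$-Banach spaces.

Suppose first that $\mu_{p^{\infty}}\subset K$, and fix a compatible system $\varepsilon$ of primitive roots of unity. Then $U\to X$ is a $\Z_p^d$-torsor, and $H^*(C)$ is the exterior $R$-algebra on the coordinate characters $\gamma_1,\dots,\gamma_d$ of $\Z_p^d$ (\cite[Lemmas 4.5 and 5.5]{Sch}; see the proof of \cite[Proposition 3.23]{Sch2}). The element $[x_j^{\flat}]$ lifts $x_j$, so $\delta(x_j)$ is the class of the cocycle
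\[
\gamma\longmapsto\xi^{-1}([\varepsilon]^{\gamma_j}-1)[x_j^{\flat}]\bmod\xi.
\]
As $[\varepsilon]-1$ generates $\xi\BdR$, this is $ax_j\gamma_j$ for some $a\in K^{\times}$. The claim follows in this case.

In general, cocycles representing the products define a map $\bigoplus_i\Sigma^{-i}R^{\binom{d}{i}}\to C$ of complexes of $K$-Banach spaces. Let $K'$ be the completion of $K(\mu_{p^{\infty}})$. The completed base change of this map to $K'$ is the corresponding map for $X_{K'}$, hence a quasi-isomorphism. The Banach space $K'$ is of countable type over $K$, so $K$ is a topological direct summand of it. Our map is thus a retract of a quasi-isomorphism, which proves the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Breuil--Kisin cohomology}\label{sec:BK}

Let $k$ be a perfect field of characteristic $p$ and put $K_0=W(k)[p^{-1}]$. Let $K=K_0(\omega)$ be a finite extension generated by a uniformizer $\omega$, with minimal polynomial $E$, and put $\mathfrak{S}=\ul{K_0}[T]^{\wedge}_E$. Let $\cA=(\Q_p[T],\Z_p)_{\bs}$ map to $\cK=(K,\Z_p)_{\bs}$ by $T\mapsto\omega$.

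\begin{theorem}
For this map $\cA\to\cK$, Theorem~\ref{thm:A}(1)--(4) and Theorem~\ref{thm:B} hold with $(\mathfrak{S},E)$ in place of $(\BB,\xi)$.
\end{theorem}

\begin{proof}
Put $\cW=(K_0\langle T\rangle,\Z_p)_{\bs}$. The two parts of Lemma~\ref{lem:etale} give $\LL_{\cW/\cA}=0$, so $\dR^{\geq\bullet}_{\cK/\cA}\cong\dR^{\geq\bullet}_{\cK/\cW}$. By Weierstrass division, $K_0\langle T\rangle/E^r=K_0[T]/E^r$. Lemma~\ref{lem:regular} therefore identifies $\dR^{\geq\bullet}_{\cK/\cW}$ with $\mathfrak{S}$ and its $E$-adic filtration. So $(\star)$ holds, and Proposition~\ref{prop:formal} applies.
\end{proof}

\end{document}
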